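\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}_{P,d}}
\newcommand{\GG}{\mathcal{G}_{P,d}}
\newcommand{\LL}{\mathcal{L}_{P,d,m}}
\newcommand{\WW}{\mathcal{W}''_{P,d,m}(\Delta)}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\mtot}{\mu^{\mathrm{tot}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title[Weighted-L\^e-Yomdin singularities and the $\mu$-constant stratum]{Weighted-L\^e-Yomdin singularities and the components of the $\mu$-constant stratum}
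\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted-L\^e-Yomdin surface singularities whose initial forms are singular only along free orbits. We show that two such germs of the same type are joined by a $\mu$-constant path of arbitrary germs if and only if their weighted tangent cones are joined by an equisingular path. This gives $\mu$-Zariski pairs in the entire $\mu$-constant stratum, for all weights and all types of curve singularities.
\end{abstract}

\maketitle

\section{Introduction}

Consider two function germs $g_0$ and $g_1$ with an isolated critical point at $\zero\in\C^3$. Artal Bartolo \cite{Ar} showed that they may have homeomorphic links and the same monodromy zeta-function, and yet different embedded topologies. His germs are superisolated. Their tangent cones form a \emph{Zariski pair}, that is, they are curves with the same combinatorics and non-homeomorphic embeddings in $\PP^2$, and they have distinct Alexander polynomials.

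For an arbitrary Zariski pair, one may ask whether the two germs can be deformed into each other. Eyral and Oka \cite{EO} treated L\^e-Yomdin germs whose tangent cones have Newton non-degenerate singularities. They proved that a Zariski pair gives germs in distinct components of the $\mu^*$-constant stratum.

Eyral, Ishikawa and Oka \cite{EIO} studied the weighted case and $\mu$-constant paths. They work in a space $\WW$ of weighted-L\^e-Yomdin polynomials $g=f+h$ (see also \cite{ABLM}). Here $f$ is homogeneous of degree $d$ for a weight vector $P={}^t(p_1,p_2,p_3)$, the weighted order of $h$ is $d+m$, and $g$ has Newton boundary $\Delta$ and is non-degenerate on the proper faces of $\Delta$. Their main result \cite[Theorem 6.11]{EIO} starts from a Zariski pair $f_0,f_1$ in the weighted projective plane $\PP^2(P)$. It says that $g_0$ and $g_1$ have the same link, zeta-function and $\mu^*$-invariant, but are not joined by a $\mu$-constant path. It has three restrictions:
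\begin{enumerate}
\item[(a)] the singularities of the curves must be Newton non-degenerate;
\item[(b)] an additional hypothesis is needed when $p_1>p_2=p_3$;
\item[(c)] only paths contained in $\WW$ are excluded.
\end{enumerate}
The later examples of \cite{EIOT}, which are not of L\^e-Yomdin type, have restrictions analogous to (a) and (c). The most serious one is (c). Indeed, two germs that differ by a permutation of the coordinates may form a $\mu$-Zariski pair in the sense of \cite{EIO} (see Remark \ref{rem-adm}).

In this paper, we remove the three restrictions, Zariski pairs being understood in the usual topological sense (see Theorem \ref{thm-pairs}). This follows from a necessary and sufficient condition: $g_0$ and $g_1$ are joined by a $\mu$-constant path in the whole ring $\C\{x,y,z\}$ exactly when $f_0$ and $f_1$ are joined by an equisingular path (see Theorem \ref{thm-crit}). There is no condition on $P$, $d$, $m$ or the Newton boundary. We only ask that the critical orbits of $f_0$ and $f_1$ have trivial isotropy, which is always so in $\WW$.

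The main difficulty is to find the weights again along an arbitrary $\mu$-constant path. For $P={}^t(1,1,1)$ the weight filtration consists of the powers of the maximal ideal. In general it depends on the coordinates. Suitable coordinates must therefore be constructed after a small deformation, and they must not degenerate in a limit. We solve the first problem in every dimension (see Theorem \ref{thm-local}). In the range $d>\sum p_i$, this extends a theorem of Varchenko \cite{V} to initial forms with non-isolated singularities. We solve the second problem for surfaces (see Theorem \ref{thm-global}). Both results fail without the condition on the isotropy (see Remark \ref{rem-BS}).

The proofs use the codimensions of contact loci, whose constancy we deduce from the work of McLean \cite{McL} and Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. In section \ref{sect-limit}, and only there, we also use the topological triviality of $\mu$-constant families of surfaces, proved in the recent preprint \cite{OAI}. We make no claim about the embedded topologies of our pairs.

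\section{Setting and preliminary facts}

\subsection{The sets $\VV$, $\GG$ and $\LL$}\label{sect-sets}

Let $n\geq 3$, and let $P={}^t(p_1,\dots,p_n)$ be a primitive weight vector with $p_1\geq\dots\geq p_n>0$. Put $|P|:=\sum p_i$ and $s\cdot x:=(s^{p_1}x_1,\dots,s^{p_n}x_n)$. The orbit of $a\neq\zero$ has isotropy group $\Z_r$, where $r=\gcd\{p_i\,;\,a_i\neq0\}$. If $r=1$, we call $a$, its orbit and the point $[a]\in\PP^{n-1}(P)$ \emph{free}. We write $\nu_P(g)$ for the weighted order of a germ $g$ and $g_P$ for its initial form. A \emph{form} is a $P$-homogeneous polynomial.

\begin{definition}\label{def-sets}
\leavevmode
\begin{enumerate}
\item $\VV$ is the set of forms of degree $d$ whose critical locus consists of $\zero$ and finitely many free orbits.
\item $\GG$ is the set of germs $g$ with an isolated critical point at $\zero$ and $g_P\in\VV$.
\item For $m>0$, $\LL$ is the set of germs $f+h$ such that $f\in\VV$, $\nu_P(h)\geq d+m$, and the part of degree $d+m$ of $h$ vanishes on no critical orbit of $f$.
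\end{enumerate}
\end{definition}

By \cite[Remark 3.1]{EIO}, we have $\WW\subseteq\LL$. The set $\VV$ is Zariski open among the forms of degree $d$ without linear terms. For $f\in\VV$, let $C(f)\subseteq\PP^{n-1}(P)$ be its zero set. By the singular points of $C(f)$ we mean the critical orbits, and $\mtot(f)$ is the sum of their Milnor numbers. If $n=3$, then $C(f)$ has only finitely many non-free points. Otherwise $f=x_lf'$, where the plane $x_l=0$ is non-free, and $f$ would be critical along $x_l=f'=0$.

A continuous path $\{f_t\}$ in $\VV$ is \emph{equisingular} if $\mtot(f_t)$ is constant. Suppose $n=3$. Then the singular points neither split nor change their topological type along such a path \cite{Lz,Le1,Le2}. By the usual isotopy argument, made equivariant by averaging as in \cite[\S10]{EIO}, the topological types of $(\PP^2(P),C(f_t))$ and of $\C^3\setminus V(f_t)$ are constant.

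\subsection{Weighted blow-up and zeta-function}\label{sect-chart}

Let $a\neq\zero$ have isotropy $\Z_r$. Choose $l$ with $a_l\neq0$, and let $S$ be the germ at $a$ of $\{x_l=a_l\}$. Near $[a]$, the $P$-weighted blow-up of $\C^n$ is $(\C\times S)/\Z_r$. In the \emph{chart} $\C\times S$, a germ $g$ with $g_P=f\in\VV$ becomes
\begin{equation*}
g(s\cdot\xi)=s^d\,\tilde g(s,\xi),\qquad \tilde g(0,\xi)=f|_S(\xi).
\end{equation*}
If $g\in\LL$ and $a$ is critical, then, after multiplying $s$ by a unit, the strict transform is defined by $f|_S+s^m$. In particular, $\LL\subseteq\GG$.

Let $\zeta_g$ be the monodromy zeta-function of $g$, and $\Lambda_l(g)$ the Lefschetz number of the $l$th iterate of the monodromy. The first part of the next lemma follows \cite[Lemma 9.1]{EIO}.

\begin{lemma}\label{lem-zeta}
Fix $P$, $d$ and $m$.
\begin{enumerate}
\item For $g\in\GG$, the number $\Lambda_d(g)$ determines $\mtot(g_P)$.
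\item For $n=3$ and $g\in\LL$, the function $\zeta_g$, and hence $\mu(g)$, depends only on the topological types of the singular points of $C(g_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f:=g_P$. Let $\chi_r$ be the Euler characteristic of the set of points of $\PP^{n-1}(P)\setminus C(f)$ with isotropy $\Z_r$. On the blow-up, the Milnor fibre of $g$ at such a point has $d/r$ contractible components, cyclically permuted. At a non-singular point of $C(f)$ it is a homotopy circle with trivial monodromy. By \cite{GLM},
\begin{equation*}
\zeta_g(T)=\prod_r(1-T^{d/r})^{-\chi_r}\prod_{\rho\text{ singular}}\zeta_{s^d\tilde g,\rho}(T).
\end{equation*}
Away from the singular points, $C(f)$ is equivariantly locally trivial as $f$ varies. Thus $\chi_r$ for $r>1$, and $\chi_1+(-1)^{n-1}\mtot(f)$, are constant on $\VV$. As $s^d\tilde g$ has multiplicity $>d$ at $\rho$, its zeta-function involves only factors $1-T^j$ with $j>d$ (see \cite{AC}). So $\Lambda_d(g)=\sum(d/r)\chi_r$, which gives (1).

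For (2), apply \cite{GLM} again to $s^d(f|_S+s^m)$, using the product of the $s$-line with the minimal embedded resolution of $f|_S$. The local equations are $s^d(\text{monomial}+s^m)$, and they are determined by the resolution graph.
\end{proof}

\subsection{Invariants of $\mu$-constant paths}

A \emph{$\mu$-constant path} is a family of germs vanishing at $\zero$, with continuous Taylor coefficients and constant finite Milnor number $\mu$. By finite determinacy, we may truncate it in any degree $M\geq\mu+1$. It then lies in the locally closed algebraic set $\mathcal S$ of polynomials of degree $\leq M$ with Milnor number $\mu$. The numbers $\Lambda_l$ are locally constant on $\mathcal S$ (see \cite{LR}).

An \emph{arc} is an $n$-tuple $\gamma(s)$ of power series with $\gamma(0)=\zero$. By \cite{DL},
\begin{equation}\label{eq-DL}
\Lambda_l(g)=\chi\{\gamma \bmod s^{l+1}\,;\,g(\gamma)\equiv s^l \bmod s^{l+1}\}.
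\end{equation}
Put $Z_k(g):=\{\gamma\,;\,\ord g(\gamma)\geq k\}$, and let $c_k(g)$ be its codimension in $\C[[s]]^n$. The multiplicity of $g$ is the largest $k$ with $c_k(g)=n$. By \cite{Mu}, the log canonical threshold is $\lct_\zero(g)=\inf_k c_k(g)/k$.

\begin{proposition}\label{prop-ck}
The numbers $c_k$ are locally constant on $\mathcal S$.
\end{proposition}

\begin{proof}
It suffices to consider a holomorphic family $\{g_t\}$ over a small disc. Fix $l$. Take a log resolution of $g_t$, modifying only the origin, in which any two intersecting components of the total transform have multiplicities of sum $>l$. Let $m_i$ and $a_i$ be the multiplicities and log discrepancies of the exceptional components $D_i$, and put $A_l:=\min\{la_i/m_i\,;\,m_i\mid l\}$. By \cite{ELM}, $A_l$ is the codimension of the set of arcs with $\ord g_t(\gamma)=l$, and $c_k=\min_{l\geq k}A_l$.

We use the following result of \cite{FP} (see \S1.1 there and the proof of Theorem 1.1). The spectral sequence of \cite[Theorem 1.2]{McL} for $g_t$, with coefficients in $\Z/2$, converges to a graded Floer group that does not depend on $t$. Its first page is the sum of the groups $H_j(B_i)$ with $m_i\mid l$, where $B_i$ is a cyclic covering of the open stratum of $D_i$. Each $B_i$ contributes to a single column. The total degree of $H_j(B_i)$ is $-j-2la_i/m_i$, up to a shift depending only on $n$ and $l$.

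The highest total degree contains exactly the groups $H_0(B_i)$ with $la_i/m_i=A_l$. The next one contains only the groups $H_1(B_i)$ for the same indices. All differentials change the column in the same direction, so the group $H_0(B_i)$ in one of the two extreme columns survives. Hence the Floer group determines $A_l$. It vanishes exactly when $A_l=\infty$.
\end{proof}

\section{Stability of the weighted initial form}

Our first result is local, and holds in any dimension.

\begin{theorem}\label{thm-local}
Let $d>|P|$, $g_0\in\GG$ and $M\geq\max\{d,\mu(g_0)+1\}$. For every germ $g$ whose $M$-jet is close to that of $g_0$, there is a polynomial automorphism $\Phi_g$ of $(\C^n,\zero)$, depending holomorphically on this jet, with $\Phi_{g_0}=\mathrm{id}$ and the following property. If $\mu(g)=\mu(g_0)$, then
\begin{equation*}
g\circ\Phi_g\in\GG\quad\text{and}\quad \mtot((g\circ\Phi_g)_P)=\mtot((g_0)_P).
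\end{equation*}
\end{theorem}

When $(g_0)_P$ has an isolated singularity, this is Varchenko's theorem \cite{V}. For surfaces, the conclusion extends to the whole component of the stratum.

\begin{theorem}\label{thm-global}
Let $n=3$, $d>|P|$ and $g_0\in\GG$. Let $g_1$ be any germ joined to $g_0$ by a $\mu$-constant path. Then there is a coordinate change $\Phi$ with $g_1\circ\Phi\in\GG$. For every such $\Phi$, the forms $(g_0)_P$ and $(g_1\circ\Phi)_P$ are joined by an equisingular path.
\end{theorem}

Theorems \ref{thm-local} and \ref{thm-global} are proved in sections \ref{proof-local} and \ref{proof-global}. Neither assumes the L\^e-Yomdin condition.

\begin{remark}\label{rem-BS}
Both theorems fail if non-free critical orbits are allowed. Take $P={}^t(3,2,1)$ and the $\mu$-constant family of Brian\c con and Speder \cite{BS},
\begin{equation*}
g_t=y^5+xz^7+x^{15}+tyz^6.
\end{equation*}
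The initial form $y^5+xz^7$ of $g_0$ is reduced of degree $10$. Its only critical orbit is the $x$-axis, where $x^{15}$ does not vanish. Let $t\neq0$, and suppose that $\nu(g_t)=10$, where $\nu$ is the $P$-order in some coordinate system. A derivation lowers $\nu$ by at most $3$. From $\partial_y^2g_t=20y^3$ we get $\nu(y)\geq2$, and then $\partial_yg_t=5y^4+tz^6$ gives $\nu(z)\geq2$. So the initial form of $g_t$ is that of $y^5$, which is not reduced.
\end{remark}

\section{$\mu$-Zariski pairs in the entire stratum}

In this section, $n=3$, and $P$, $d$ and $m$ are arbitrary.

\subsection{Statements of the results}

The main theorem of the paper is the following.

\begin{theorem}\label{thm-crit}
Two germs $g_0,g_1\in\LL$ are joined by a $\mu$-constant path in $\C\{x,y,z\}$ if and only if their initial forms are joined by an equisingular path in $\VV$.
\end{theorem}

We say that $f_0,f_1\in\VV$ have the \emph{same combinatorics} if there are bijections between the irreducible components, the singular points and the local branches of $C(f_0)$ and $C(f_1)$ that preserve degrees, local embedded topological types and incidences. They form a \emph{Zariski pair} if, moreover, $(\PP^2(P),C(f_0))$ and $(\PP^2(P),C(f_1))$ are not homeomorphic.

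\begin{theorem}\label{thm-pairs}
Let $g_0,g_1\in\LL$ have initial forms $f_0,f_1$ with the same combinatorics.
\begin{enumerate}
\item The germs $g_0$ and $g_1$ have the same monodromy zeta-function and homeomorphic links.
\item If both lie in $\WW$, they have the same $\mu^*$-invariant.
\item If $f_0$ and $f_1$ form a Zariski pair, then no $\mu$-constant path in $\C\{x,y,z\}$ joins $g_0$ to $g_1$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm-crit} and \ref{thm-pairs} are proved in sections \ref{proof-crit} and \ref{proof-pairs}. We do not know whether Theorem \ref{thm-crit} extends to non-free critical orbits.

\subsection{Examples}

\begin{example}
Such pairs exist for every $P$, by a variant of Oka's covering construction \cite{O96}. Let $F_0,F_1$ define curves in $\PP^2$ with the same combinatorics, in general position with respect to the coordinate lines. Assume that the groups $\Pi_j:=\pi_1(\C^3\setminus V(F_j))$ are not isomorphic, as for Zariski's six-cuspidal sextics \cite{Z,O92}. Put
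\begin{equation*}
f_j:=F_j(x^{p_2p_3},y^{p_1p_3},z^{p_1p_2}).
\end{equation*}
The meridians of the coordinate planes are central by \cite{OS}, so $\pi_1(\C^{*3}\setminus V(F_j))\simeq\Pi_j\times\Z^3$. Passing to the covering and filling in the planes gives $\pi_1(\C^3\setminus V(f_j))\simeq\Pi_j$. In particular, each component has an irreducible preimage. Thus $f_0$ and $f_1$ have the same combinatorics, and no equisingular path joins them. Let $h$ be a monomial of higher $P$-degree. Then $f_0+h$ and $f_1+h$ have the same link, zeta-function and $\mu^*$-invariant, and they lie in distinct components of the $\mu$-constant stratum.
\end{example}

\begin{remark}\label{rem-adm}
In \cite[Definition 6.2]{EIO}, a Zariski pair is only required to admit no homeomorphism preserving every coordinate subspace. Parts (1) and (2) of Theorem \ref{thm-pairs}, together with \cite[Proposition 6.5 and Theorem 6.13]{EIO}, remove restrictions (a) and (b) for that notion too. Restriction (c) cannot be removed for it.

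Indeed, take $P={}^t(2,1,1)$ and $f_0=(x+yz+z^2)f'$, where $f'$ is a general form of degree $4$ without the term $z^4$. Put $f_1(x,y,z):=f_0(x,z,y)$. Both curves have four nodes in the torus. Both Newton boundaries have the vertices $x^3$, $xy^4$, $xz^4$, $y^5z$, $yz^5$, and the proper faces are non-degenerate. The point $[0\!:\!1\!:\!0]$ lies on the rational component of $C(f_0)$ and on the elliptic component of $C(f_1)$. So $f_0+x^4$ and $f_1+x^4$ form a $\mu$-Zariski pair in the sense of \cite{EIO}, although they are linearly equivalent.
\end{remark}

\section{Proof of Theorem \ref{thm-local}}\label{proof-local}

In this section and the next, $d>|P|$.

\subsection{Arcs and thresholds}

For a non-zero arc $\gamma$, put $\lambda(\gamma):=\min_i(\ord\gamma_i)/p_i$. The arcs with $\ord\gamma_i\geq p_i$ for all $i$ form a linear space $W_P$ of codimension $|P|$.

\begin{lemma}\label{lem-arcs}
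Let $g$ be a germ with $f:=g_P\in\VV$.
\begin{enumerate}
\item Let $\lambda<1$ be a value of $\lambda(\gamma)$. Then $\lambda(d-p_l)\in\Z$ for some $l$, and the arcs of $Z_k(g)$ with $\lambda(\gamma)=\lambda$ form a set of codimension at least
\begin{equation}\label{eq-codim}
\sum_i\lceil\lambda p_i\rceil+k-\lceil\lambda d\rceil.
\end{equation}
\item $W_P$ is the only component of $Z_d(g)$ of codimension $\leq|P|$. In particular, $c_d(g)=|P|<c_{d+1}(g)$.
\item If $\Phi$ is a coordinate change with $\nu_P(g\circ\Phi)\geq d$, then $(g\circ\Phi)_P=f\circ\Phi_0$ for a $P$-homogeneous automorphism $\Phi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_i$ be the coefficient of $s^{\lambda p_i}$ in $\gamma_i$, which is zero if $\lambda p_i\notin\Z$. Then $a\neq\zero$, and the denominator of $\lambda$ divides the order of its isotropy group. So $a$ is not free, and $\partial_lf(a)\neq0$ for some $l$. Hence $\partial_lg(\gamma)$ has order exactly $\lambda(d-p_l)$, which must be an integer.

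For $\lceil\lambda d\rceil\leq j<k$, consider the coefficient of $s^j$ in $g(\gamma)$ and the coefficient of $s^{j-\lambda(d-p_l)}$ in $\gamma_l$. The Jacobian matrix of the former with respect to the latter is triangular and invertible. Thus these equations are independent on the space $\{\ord\gamma_i\geq\lambda p_i \text{ for all } i\}$, which gives \eqref{eq-codim}.

(2) We have $\lceil\lambda d\rceil-\lambda d=\lceil\lambda p_l\rceil-\lambda p_l$. So for $k=d$, the number \eqref{eq-codim} is at least $\lambda|P|+(1-\lambda)d>|P|$. Also, $W_P$ lies in $Z_d(g)$ but not in $Z_{d+1}(g)$.

(3) By (2), $\Phi(W_P)=W_P$. As $\nu_P$ is the order along a general arc of $W_P$, it is preserved by $\Phi$. Take for $\Phi_0$ the associated graded automorphism.
\end{proof}

\begin{lemma}\label{lem-nadel}
Let $f\in\VV$ and $a\neq\zero$. If $\lct_a(f)\leq|P|/d$, then $a_i\neq0$ for some $i$ with $p_i=1$.
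\end{lemma}

\begin{proof}
Put $c:=|P|/d<1$. On $\PP^{n-1}(P)$, let $\OO(1)$ be the sheaf of $P$-homogeneous functions of degree $1$ on open cones. Let $\mathcal J$ be the subsheaf of those $\varphi$ for which $|\varphi|^2|f|^{-2c}$ is locally integrable.

Pull back the forms $\varphi\,dx_1\wedge\dots\wedge dx_n$ by the covering $x_i=y_i^{p_i}$. This identifies $\mathcal J$ with the invariant part of the direct image of $K_{\PP^{n-1}}(|P|+1)\otimes\mathcal I$, where $\mathcal I$ is the multiplier ideal of the pull-back of $f$ with exponent $c$. Since $|P|+1>cd$, Nadel's theorem \cite[Theorem 9.4.8]{Laz} gives $H^1(\mathcal J)=0$.

The quotient $\OO(1)/\mathcal J$ is supported on finitely many free points, and all sections of $\mathcal J$ vanish at $a$. Hence some global section of $\OO(1)$, that is, some form of degree $1$, does not vanish at $a$.
\end{proof}

\subsection{Construction of an Euler vector field}

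Put $\theta_0:=\sum p_ix_i\partial_i$. Let $\mathfrak u$ be the space of vector fields $\eta=\sum\eta_i\partial_i$ such that $\eta_i(\zero)=0$ and all monomials of $\eta_i$ have $P$-degree $<p_i$.

\begin{lemma}\label{lem-key}
Let $F=f+r$, where $f\in\VV$, $r(\zero)=0$, and all monomials of $r$ have $P$-degree $<d$. If $c_d(F)\leq|P|$, then $(\theta_0+\eta)F=d\cdot F$ for some $\eta\in\mathfrak u$.
\end{lemma}

\begin{proof}
We work in the space of polynomial arcs of degree $\leq d$, graded by giving the coefficient of $s^j$ the degree $j$. In this space, $Z_d(F)$ has a component $W$ of codimension $\leq|P|-n$. It is a cone for this grading.

For $\varepsilon\neq0$, the set $\varepsilon\cdot W$ lies in $Z_d(F_\varepsilon)$, where $F_\varepsilon(x):=\varepsilon^dF(\varepsilon^{-1}\cdot x)$ tends to $f$ as $\varepsilon\to0$. The limit of $\varepsilon\cdot W$ has pure dimension $\dim W$ and lies in $Z_d(f)$. By Lemma \ref{lem-arcs}, it lies in $W_P$. Consequently,
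\begin{equation}\label{eq-finite}
\text{if }\gamma\in W\text{ and }\deg\gamma_i<p_i\text{ for all }i,\text{ then }\gamma=0.
\end{equation}
Otherwise, put $\kappa:=\max_i(\deg\gamma_i)/p_i<1$. The arcs $\varepsilon\cdot\gamma(\varepsilon^{-1/\kappa}s)\in\varepsilon\cdot W$ would tend to an arc $\bar\gamma$ with $\lambda(\bar\gamma)=\kappa$.

Let $\Gamma$ be a component of $\{\gamma\in W\,;\,\deg\gamma_i\leq p_i\text{ for all }i\}$. It is a cone of dimension at least $|P|-(|P|-n)=n$. Let $\xi_i$ be the coefficient of $s^{p_i}$ in $\gamma_i$. By \eqref{eq-finite}, the map $\xi\colon\Gamma\to\C^n$ is finite and $\dim\Gamma=n$. Put $\|\xi\|:=\max|\xi_i|^{1/p_i}$. A regular function of degree $\leq j$ on $\Gamma$ is then $O(\|\xi\|^j)$ at infinity.

Now consider $X\colon\Gamma\to\C^n$, $\gamma\mapsto\gamma(1)$. As $X_i-\xi_i$ has degree $<p_i$, the map $X$ is finite and surjective, and $\|X\|$ is comparable to $\|\xi\|$ at infinity. Therefore the average, over the fibres of $X$, of a function of degree $\leq j$ is a polynomial of $P$-degree $\leq j$.

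For $\gamma\in\Gamma$, the polynomial $F(\gamma(s))$ has degree $\leq d$ and order $\geq d$. So it is a multiple of $s^d$, and differentiating at $s=1$ gives
\begin{equation*}
\sum_i\gamma_i'(1)\,\partial_iF(X)=d\cdot F(X).
\end{equation*}
The function $\gamma_i'(1)-p_iX_i$ has degree $<p_i$, and it is zero if $p_i=1$. Let $\eta_i$ be its average. Then $\theta:=\theta_0+\sum\eta_i\partial_i$ satisfies $\theta F=d\cdot F$.

It remains to show that $\theta$ vanishes at $\zero$. The operator $\theta-j$ is invertible on the polynomials of $P$-degree $<j$. So there are polynomials $\Psi_i=x_i+(\text{terms of }P\text{-degree}<p_i)$ with $\theta\Psi_i=p_i\Psi_i$, and $\Psi_i=x_i$ if $p_i=1$. They define an automorphism $\Psi$ of $\C^n$. The polynomial $F-f\circ\Psi$ has $P$-degree $<d$ and is killed by $\theta-d$, so it is zero. Put $a:=\Psi(\zero)$. Then $\lct_a(f)=\lct_\zero(F)\leq|P|/d$, and $a_i=0$ whenever $p_i=1$. By Lemma \ref{lem-nadel}, $a=\zero$. Thus every $\theta\Psi_i$ vanishes at $\zero$, and so does $\theta$.
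\end{proof}

\subsection{End of the proof}

Put $f:=(g_0)_P$. Let $V$ be the span of the non-constant monomials of $P$-degree $<d$, and let $[g]$ denote the projection of $g$ to $V$. Choose a graded complement $N$ of $\mathfrak uf$ in $V$.

The map $\eta\mapsto[g_0\circ(\mathrm{id}+\eta)]$ from $\mathfrak u$ to $V/N$ is a submersion at $0$, because its differential sends a homogeneous $\eta$ to $\eta f$ plus terms of higher degree. The implicit function theorem gives automorphisms $\Phi_g=\mathrm{id}+\eta(g)$ such that $[g\circ\Phi_g]\in N$.

We claim that $[g\circ\Phi_g]=0$ if $g$ is close to $g_0$ and $\mu(g)=\mu(g_0)$. Suppose that this fails along a sequence $g\to g_0$. Choose $\varepsilon=\varepsilon(g)>0$ so that the projection to $V$ of $\varepsilon^{-d}(g\circ\Phi_g)(\varepsilon\cdot x)$ has norm $1$. Then $\varepsilon\to0$, and a subsequence of these germs converges, on $M$-jets, to $F=f+r$ with $0\neq r\in N$. By Proposition \ref{prop-ck} and the semicontinuity of the dimension of cones, $c_d(F)\leq|P|$.

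Apply Lemma \ref{lem-key}. Let $r_j\neq0$ be the highest homogeneous part of $r$, say of degree $d-j$. In that degree, the equation $(\theta_0+\eta)F=d\cdot F$ says that $jr_j\in\mathfrak uf$. This contradicts $r_j\in N$, and proves the claim.

Since $\VV$ is open, $g\circ\Phi_g\in\GG$. The assertion on $\mtot$ follows from Lemma \ref{lem-zeta}.

\section{Proof of Theorem \ref{thm-global}}\label{proof-global}

Take $M\geq\max\{d,\mu+1\}$. Let $\mathcal U\subseteq\mathcal S$ be the constructible set of polynomials that belong to $\GG$ in some coordinate system. The group of $P$-homogeneous automorphisms is connected. So, by Lemma \ref{lem-arcs}(3), the initial form of an element of $\mathcal U$ is well defined up to equisingular paths. By Theorem \ref{thm-local}, $\mathcal U$ is open and this class is locally constant. It remains to prove that $\mathcal U$ is closed in $\mathcal S$.

Let $K$ be the fraction field of $\C\{t\}$. By curve selection, and with a change of notation, we may assume the following. We have a holomorphic family $G=\{g_t\}$ in $\mathcal S$, and coordinates $x,y,z$ with coefficients in $K$, in which $g_t\in\GG$ for small $t\neq0$. We must show that $g_0\in\mathcal U$. Let $\nu$ be the $P$-order in these coordinates, and $f_t$ the initial form of $g_t$. The word \emph{holomorphic} will refer to the dependence on $t$ at $t=0$.

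\subsection{The coordinates $y$ and $z$}

We may replace $x,y,z$ by any coordinates of $\nu$-orders at least $p_1,p_2,p_3$. This preserves $\nu$, and changes $f_t$ by a homogeneous automorphism.

Choose holomorphic linear coordinates $w,y',z'$ such that the linear parts of $x$ and $y$ lie in $Kw$ and $Kw+Ky'$, respectively. We take $z=z'$. By the implicit function theorem, the ideals $(x)$ and $(x,y)$ contain elements $w-\psi(y',z)$ and $y'-\omega(z)$, where $\psi$ and $\omega$ have multiplicity $\geq2$. We take these as $x$ and $y$, and we delete from $\omega=\sum\omega_bz^b$ the terms with $bp_3\geq p_2$.

\begin{lemma}\label{lem-nil}
Assume $p_2>p_3$. There is no polynomial $H$ with holomorphic coefficients such that $H_0=z^b$, $b\geq1$, and $\nu(H)>bp_3$.
\end{lemma}

\begin{proof}
Suppose that $H$ exists. The number $c:=\lct_\zero(g_t)\leq|P|/d<1$ is independent of $t$. For small $\varepsilon>0$, the function $z$ lies in the multiplier ideal $\mathcal J(g_0^{c-\varepsilon}H_0^{1/b})$. By the restriction theorem \cite[Theorem 9.5.1]{Laz}, it extends to a germ $\tilde z\in\mathcal J(G^{c-\varepsilon}H^{1/b})$ at the origin of $\C^4$. This last ideal does not depend on small $\varepsilon$.

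Fix a general small $t$, and a divisorial valuation $v$ computing $\lct_\zero(g_t)$. It is centred at $\zero$, as $c<1$. Let $\lambda$ be the minimum of $v(x)/p_1$, $v(y)/p_2$ and $v(z)/p_3$. We have $\tilde z_t\in\mathcal J(g_t^{c-\varepsilon}H_t^{1/b})$, and letting $\varepsilon\to0$ gives
\begin{equation*}
v(\tilde z_t)\geq v(H_t)/b>\lambda p_3.
\end{equation*}
The coefficient of $z$ in $\tilde z_t$ is close to $1$, and all other non-constant monomials have $P$-degree $>p_3$. Hence $v(z)>\lambda p_3$. So the centre of $v$ on the weighted blow-up lies in the line $z=0$ of $\PP^2(P)$.

At each point $[a]$ of this line, Lemma \ref{lem-nadel} gives $\lct_a(f_t)>c$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the divisor $\{s=0\}+c\{\tilde g_t=0\}$ is purely log terminal in the chart at $a$. The crepant pull-back of $cV(g_t)$ is
\begin{equation}\label{eq-crepant}
(1-|P|+cd)\{s=0\}+c\{\tilde g_t=0\},
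\end{equation}
whose first coefficient is $\leq1$. Thus $v$ has positive log discrepancy with respect to $cV(g_t)$, a contradiction.
\end{proof}

If $\omega_b$ were the first coefficient of $\omega$ with a pole, then
\begin{equation*}
H=z^b-\omega_b^{-1}\Big(y'-\sum_{i<b}\omega_iz^i\Big)
\end{equation*}
would contradict the lemma. So $(w,y,z)$ is a holomorphic coordinate system.

\subsection{The coordinate $x$}

Write $x=w-\psi(y,z)$. Delete from $\psi$ the terms of $P$-degree $\geq p_1$, and absorb into $w$ those with holomorphic coefficients. Then every non-zero coefficient of $\psi$ has a pole. We shall show that $\psi=0$. Suppose not.

Let $\psi_e$ be the initial form of $\psi$, of degree $e<p_1$. If $p_2>p_3$, Lemma \ref{lem-nil}, applied to a multiple of $w-\psi_e$, shows that
\begin{equation}\label{eq-notz}
\psi_e\text{ is not a scalar multiple of a power of }z.
\end{equation}
As $\psi$ has multiplicity $\geq2$, in all cases $p_2+p_3\leq e<p_1$.

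The $x$-axis is not free, so $f_t$ contains a monomial $x^k$, $x^ky$ or $x^kz$. Thus $d=kp_1+\delta$ with $\delta\in\{0,p_2,p_3\}$, and $k\geq2$ since $d>|P|$. Let $\ell(y,z)$ be the coefficient of $x^k$ in $f_t$.

The weights $(e,p_2,p_3)$ define the same order in the coordinates $(x,y,z)$ and $(w,y,z)$. For these weights, a monomial of $G$ of degree $i$ in $x$ has degree at least $d-i(p_1-e)>ke+\delta$ if $i<k$, and at least $(k+1)e>ke+\delta$ if $i>k$. So the initial form of $G$ is $\ell\,(w-\psi_e)^k$, of degree $ke+\delta$. It is holomorphic, whereas $\psi_e$ has a pole. Hence
\begin{equation}\label{eq-ell}
\ell\text{ is holomorphic and vanishes at }t=0.
\end{equation}

\begin{claim}\label{claim-cone}
Suppose that the part of $G$ of ordinary degree $\leq k+1$ is $w^k(\alpha z+\beta y+\beta'w)$, where $(\alpha,\beta)\neq(0,0)$ for $t\neq0$. Then $(\alpha(0),\beta(0))\neq(0,0)$.
\end{claim}

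\begin{proof}
Otherwise $\beta'(0)\neq0$, because the multiplicity is constant. Then \eqref{eq-DL} gives $\Lambda_{k+1}(g_0)=k+1$, and $\Lambda_{k+1}(g_t)=0$ for $t\neq0$.
\end{proof}

If $\delta=0$, the only term of $G$ of ordinary degree $\leq k$ is $\ell w^k$, and \eqref{eq-ell} contradicts the constancy of the multiplicity. If $\delta=p_2$, then, since $e>p_2$, Claim \ref{claim-cone} applies with $\alpha z+\beta y$ the linear part of $\ell$. This contradicts \eqref{eq-ell} again.

So we may assume that $\delta=p_3<p_2$. Then $\ell=\alpha z$ with $\alpha(0)=0$, and every monomial $x^{k-i}y^{i_2}z^{i_3}$ of $G$ satisfies
\begin{equation}\label{eq-mon}
i_2p_2+i_3p_3\geq ip_1+p_3.
\end{equation}

\begin{claim}\label{claim-b}
The multiplicity $b$ of $\psi$ satisfies $bp_2>p_1$.
\end{claim}

\begin{proof}
Suppose that $bp_2\leq p_1$. For $i\geq0$, \eqref{eq-mon} gives $i_2+i_3\geq ib+1$. Equality forces $i_3\leq1$, and even $i_3=0$ if $i>0$ and $bp_2<p_1$. So $G$ has order $kb+1$ for the weights $(b,1,1)$, in either coordinate system. Let
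\begin{equation*}
R_t(w,y,z)=(\alpha z+\beta y)w^k+\cdots
\end{equation*}
be its initial form, and let $\psi^{(b)}$ be the part of $\psi$ of ordinary degree $b$. Then $R_t$ is holomorphic, and $R_t(x+\psi^{(b)},y,z)$ has degree $\leq1$ in $z$. As $b\geq2$, Claim \ref{claim-cone} applies and gives $\beta(0)\neq0$.

Write $\psi^{(b)}=\tau y^b+\psi'$, where $z$ divides $\psi'$. If $\psi'\neq0$, then $t^N\psi'$ has a non-zero limit $\psi'_0$ for some $N>0$. The polynomial $t^{Nk}R_t(\psi',y,z)$ has degree $\leq1$ in $z$ and tends to $\beta(0)y(\psi_0')^k$. This is impossible, since $k\geq2$. So $\psi^{(b)}=\tau y^b$, where $\tau$ has a pole. In particular $bp_2<p_1$, and
\begin{equation*}
R_t=\alpha z(w-\tau y^b)^k+yB_t(w,y^b),\qquad R_0=\alpha'zy^{kb}+yB_0(w,y^b).
\end{equation*}
Here $\alpha'\in\C$, and $B_t$ is a holomorphic binary form of degree $k$ with leading coefficient $\beta$.

For small $t\neq0$ we have $B_t(\tau,1)\neq0$. The part $w\neq\tau y^b$ of $\{R_t=1\}$ is isomorphic to $\C^*\times\C$, and the rest consists of $kb+1$ lines. So $\chi\{R_t=1\}=kb+1$. On the other hand, $\{R_0=1\}\simeq\C^*\times\C$ if $\alpha'\neq0$. If $\alpha'=0$, it is the product of $\C$ with an unramified covering of $\{u\in\C\,;\,B_0(u,1)\neq0\}$. So $\chi\{R_0=1\}\leq0$.

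We get a contradiction by showing that $\Lambda_{kb+1}(g_t)=\chi\{R_t=1\}$ for all small $t$. In \eqref{eq-DL}, the arcs with $\ord w\geq b$ form the product of $\{R_t=1\}$ with an affine space. Consider those with $w=w_is^i+\cdots$, where $w_i\neq0$ and $i<b$. Then $\ord g_t(\gamma)>ki$ and $\partial_yg_t(\gamma)=\beta w_i^ks^{ki}+\cdots$. So the equations determine successively the first coefficients of $y$. These arcs form the product of $\C^*$ with an affine space, and contribute $0$.
\end{proof}

Put $j:=\lfloor p_1/p_2\rfloor+1\geq2$. By Claim \ref{claim-b}, $b\geq j$, and hence $jp_3\leq e<p_1$. Also $jp_2<2p_1$, since $(j-1)p_2\leq p_1$ and $p_2<p_1$.

We now use the weights $(j,2,1)$. By \eqref{eq-notz}, $z^j$ does not occur in $\psi$, so $\psi$ has order $>j$. For $i\geq1$, \eqref{eq-mon} implies $2i_2+i_3\geq ij+2$. Indeed, if $i_3\geq1$, then
\begin{equation*}
ip_1\leq i_2p_2+(i_3-1)p_3<(2i_2+i_3-1)p_1/j,
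\end{equation*}
and if $i_3=0$, then $i_2\geq i(j-1)+1$. It follows that the initial form of $G$ is $\alpha w^kz$, of degree $kj+1$. As $\alpha(0)=0$, the order of $g_0$ is at least $kj+2$. Therefore
\begin{equation}\label{eq-jump}
c_{kj+2}(g_0)\leq j+3.
\end{equation}

Let $t\neq0$. We check that, for each $\lambda$, the arcs of $Z_{kj+2}(g_t)$ with $\lambda(\gamma)=\lambda$ have codimension $\geq j+4$. If $\lambda>j/p_1$, then already $\sum\lceil\lambda p_l\rceil\geq(j+1)+2+1$. Otherwise, put $i:=\lceil\lambda p_1\rceil\leq j$. Then $\lambda p_3<1$ and $\lceil\lambda d\rceil\leq ki+1$, so \eqref{eq-codim} is at least
\begin{equation*}
i+\lceil\lambda p_2\rceil+2+k(j-i).
\end{equation*}
This is $\geq j+4$, unless $i=j$ and $\lambda p_2\leq1$.

In that last case $\lambda=1/p_2$, because some $\lambda p_l$ is an integer. We have $\lambda p_1<j$ and $\lambda p_3<1$. By Lemma \ref{lem-arcs}(1), one of the numbers
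\begin{equation*}
\lambda(d-p_1)<(k-1)j+1,\qquad\lambda(d-p_2)<kj,\qquad\lambda(d-p_3)<kj
\end{equation*}
is an integer. Each possibility gives $\lceil\lambda d\rceil\leq kj$, so \eqref{eq-codim} is again $\geq j+4$.

Thus $c_{kj+2}(g_t)\geq j+4$. With \eqref{eq-jump}, this contradicts Proposition \ref{prop-ck}. We conclude that $\psi=0$.

\subsection{The limit of the initial forms}\label{sect-limit}

The coordinates $x,y,z$ are now holomorphic. So $\nu_P(g_0)\geq d$, and $f_t$ has a limit $f_0$. It is non-zero, because $c_{d+1}(g_0)=c_{d+1}(g_t)>|P|$. It remains to show that $f_0\in\VV$.

Put $\mathcal X:=V(G)$, with fibres $X_t$. By \cite[Theorem 1.1]{OAI}, a holomorphic $\mu$-constant family in $\C^3$ is topologically trivial. By \cite{Lau}, a family of normal Gorenstein surface singularities of constant topological type has a weak simultaneous resolution. So, after a finite base change and blow-ups along sections, there is a resolution $\mathcal Y\to\mathcal X$ which is smooth over the disc, and whose exceptional divisor $\mathcal E$ has simple normal crossings relative to the disc. Let $\tilde{\mathcal X}$ be the strict transform of $\mathcal X$ under the weighted blow-up.

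\begin{claim}
For $t\neq0$, the resolution $Y_t\to X_t$ factors through $\tilde X_t$.
\end{claim}

\begin{proof}
The surface $\tilde X_t$ is normal. Take its minimal resolution on which the preimage of $C:=C(f_t)$ has simple normal crossings. It suffices to see that this is the minimal good resolution of $X_t$. For this, we check that no component $E$ of the strict transform of $C$ can be contracted. Let $Z$ be the pull-back of the $\mathbb Q$-Cartier divisor $C$. Then $E$ has coefficient $1$ in $Z$, and $Z\cdot E<0$.

If $C$ has singular points, every component contains one, and $C$ is Cartier there. So $E$ meets another curve with coefficient $\geq1$ in $Z$, which gives $E^2\leq-2$. If $C$ has no singular point, the graph is star-shaped, with one leg for each non-free point. The orbifold canonical degree of $C$ is $d(d-|P|)/(p_1p_2p_3)>0$. So $E$ has positive genus or at least three legs.
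\end{proof}

Choose a sufficiently divisible $N$ and put $I:=\{\nu_P\geq N\}$. Then $I^l=\{\nu_P\geq Nl\}$, and the blow-up of $I$ is the weighted blow-up. The Hilbert function of $\C[x,y,z]/(f_t)$ is constant, so the multiplicity $e(I,X_t)$ is independent of $t$, including $t=0$.

Let $\mathcal Z$ be the divisorial part of $I\OO_{\mathcal Y}$. By the claim, $I\OO_{Y_t}=\OO(-Z_t)$ for small $t\neq0$. Hence $-Z_0$ is nef on the exceptional curves, and $e(I,X_0)=-Z_t^2=-Z_0^2$. On a suitable blow-up of $Y_0$, the ideal $I$ becomes $\OO(-Z_0-D)$ with $D\geq0$. Then
\begin{equation*}
e(I,X_0)=-Z_0^2-2Z_0\cdot D-D^2\geq-Z_0^2-D^2,
\end{equation*}
which forces $D=0$. So $I\OO_{\mathcal Y}$ is invertible, and we obtain a morphism $\mathcal Y\to\tilde{\mathcal X}$. It contracts exactly the exceptional curves orthogonal to $Z_t$, a condition independent of $t$.

In the charts of section \ref{sect-chart}, $\tilde{\mathcal X}$ is the quotient by $\Z_r$ of a three-dimensional hypersurface. The singular locus and the non-free locus of this hypersurface lie in $\{s=0\}$ and have dimension $\leq1$. So the hypersurface and $\tilde{\mathcal X}$ are normal. By Zariski's main theorem, $\mathcal Y\to\tilde{\mathcal X}$ is an isomorphism outside a disjoint union $\Sigma$ of sections.

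By purity of the branch locus, all points of $C(f_t)\setminus\Sigma$ are free, also for $t=0$. Near these points, the divisor $\{s=0\}$ coincides with $\mathcal E$, which has reduced fibres. Hence $f_0$ is reduced.

Finally, let $[a]\in C(f_0)$ have isotropy $\Z_r$ with $r>1$. It lies on a section $\sigma\subseteq\Sigma$. Let $\hat C_t$ be the curve $f_t=0$ in a small invariant Milnor ball of the slice at $a$, for $t\neq0$ small. It is connected, being a deformation of a reduced plane curve germ. As $\mathcal E$ is locally trivial over the disc, $\hat C_t/\Z_r$ is a union of discs glued at $\sigma(t)$. The covering $\hat C_t\to\hat C_t/\Z_r$ is unramified outside $\sigma(t)$. By connectedness, $\hat C_t$ is a union of discs glued at the unique preimage of $\sigma(t)$, and it is smooth elsewhere.

This preimage is fixed by $\Z_r$, so it is not critical for $f_t$. Thus $\hat C_t$ is a smooth disc, and $\hat C_0$ has Milnor number $0$. Hence $a$ is not critical for $f_0$, and $f_0\in\VV$. This completes the proof.

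\begin{remark}
The same argument applies with the $\mu^*$-constant stratum in place of $\mathcal S$. Topological triviality then follows from Teissier's theorem \cite{T}, and \cite{OAI} is not needed.
\end{remark}

\section{Proof of Theorem \ref{thm-crit}}\label{proof-crit}

Write $g_j=f_j+h_j$ for $j=0,1$.

\subsection{Sufficiency}

Let $\{f_t\}$ be an equisingular path, and let $a\neq\zero$ be a critical point of some $f_t$. We first find a monomial of degree $d+m$ that does not vanish at $a$. If $a\in\C^{*3}$, take a monomial of that degree in $h_0$. If $a$ lies on an axis, that axis has weight $1$. Otherwise exactly one coordinate $a_l$ vanishes, and the other two weights $p,p'$ are coprime. The restriction of $f_t$ or $f_t/x_l$ to $x_l=0$ is a non-zero form vanishing at $a$. So $d\geq pp'$, and $d+m$ lies in the semigroup generated by $p$ and $p'$.

Hence, after truncation in high degree, the set of pairs $(t,h)$ with $f_t+h\in\LL$ is open, with non-empty connected fibres over $[0,1]$. It is therefore path-connected. By Lemma \ref{lem-zeta}(2), $\mu$ is constant on it.

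\subsection{Necessity}

For $d>|P|$, this is Theorem \ref{thm-global}. Let $d\leq|P|$. By Lemma \ref{lem-zeta}(1), $\mtot(f_0)=\mtot(f_1)$. The forms with $\mtot=0$ make up a Zariski open set, so we may assume $\mtot>0$.

\emph{The case $d<|P|$.} For $f\in\VV$, the arithmetic genus of $C(f)$ is the number of monomials of degree $d-|P|$, which is $0$. As its singularities are planar, $C(f)$ is a nodal tree of rational curves. Any two components meet. So a singular $C(f)$ has exactly two components and one node. Their degrees satisfy $d'+d''=d$ and, by B\'ezout's theorem, $d'd''=p_1p_2p_3$. Thus the singular elements of $\VV$ are parametrized by a Zariski open set of pairs of forms of fixed degrees. They form a single equisingular family.

\emph{The case $d=|P|$.} At a point of $C(f)$ with isotropy $\Z_r$, $r>1$, the group would act on the tangent line of the curve in the slice with weight $|P|-d=0$. It would then fix this curve pointwise, which is impossible. So $C(f)$ has no non-free point. Hence the weights are pairwise coprime and divide $d$. Thus $p_1p_2p_3$ divides $|P|$, and $P$ is ${}^t(1,1,1)$, ${}^t(2,1,1)$ or ${}^t(3,2,1)$.

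Up to a homogeneous automorphism, $f$ is then a reduced plane cubic, or $x^2$ plus a non-zero binary quartic, or $x^2+\prod_{i=1}^3(y-a_iz^2)$. The possible configurations of singularities are among
\begin{equation*}
A_1,\quad 2A_1,\quad 3A_1,\quad A_2,\quad A_3,\quad D_4,
\end{equation*}
and each one that occurs gives a connected family. The configuration is determined by $\mtot(f)$ and by whether $C(f)$ is nodal. By \eqref{eq-crepant} with $c=1$ and inversion of adjunction, $C(f_j)$ is nodal if and only if $\lct_\zero(g_j)=1$. We conclude with Proposition \ref{prop-ck}.

\section{Proof of Theorem \ref{thm-pairs}}\label{proof-pairs}

Part (3) follows from Theorem \ref{thm-crit} and section \ref{sect-sets}. The zeta-functions agree by Lemma \ref{lem-zeta}(2).

For the links, we show that the combinatorics of $f$ determines a resolution graph of $V(g)$, where $g=f+h\in\LL$. Let $\tilde X$ be the strict transform of $V(g)$ under the weighted blow-up, with exceptional curve $C=C(f)$. At a singular point of $C$, the pair $(\tilde X,C)$ is $(\{f|_S+s^m=0\},\{s=0\})$. Jung's method gives a resolution of this pair whose graph, with the multiplicities of $s$ and the positions of the branches of $C$, depends only on $m$ and the topological type of $f|_S$.

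The other singularities of $\tilde X$ are cyclic quotient singularities at the non-free points of $C$. Consider the forms of a given degree $d'$ whose non-free zeros in $\PP^2(P)$ are finite in number and non-critical. They make up a Zariski open set. On it, the number and types of these zeros are constant, by the equivariant implicit function theorem. So the quotient singularities on a component of $C$ depend only on its degree $d'$.

The genus of the strict transform $E$ of this component is determined by $d'$ and its singularities. Its self-intersection is determined by $Z\cdot E=-d'/(p_1p_2p_3)$, where $Z$ is the pull-back of $C$. Thus $V(g_0)$ and $V(g_1)$ have resolutions with the same graph, which proves (1).

For (2), the multiplicities agree because the Newton boundaries do, and the Milnor numbers agree by (1). It remains to compare generic plane sections. Add to $g_j$ a general linear combination of $x^N$, $y^N$ and $z^N$, with $N$ large. This does not change the Milnor number of a generic section. The resulting germ, still denoted by $g_j$, is convenient and non-degenerate on every face other than $\Delta$.

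Let $L$ be a general linear form, and $Q$ a positive weight vector. In $\C^{*3}$, the surface $(g_j)_Q=0$ is smooth, except along finitely many orbits when $Q$ is proportional to $P$. The form $L_Q$ does not vanish on these orbits. By Bertini's theorem, $L_Q=(g_j)_Q=0$ is a smooth complete intersection in $\C^{*3}$. So $(L,g_j)$ is a convenient non-degenerate complete intersection. By \cite{O90}, the zeta-function of the restriction of $g_j$ to $L=0$, and hence its Milnor number, depends only on the Newton boundaries of $L$ and $g_j$. These are the same for $j=0$ and $j=1$, which proves (2).

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \textit{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{Ar} E. Artal Bartolo, \textit{Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces}, Mem. Amer. Math. Soc. \textbf{109} (1994), no.~525.

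\bibitem{ABLM} E. Artal Bartolo, J. Fern\'andez de Bobadilla, I. Luengo and A. Melle-Hern\'andez, \textit{Milnor number of weighted-L\^e-Yomdin singularities}, Int. Math. Res. Not. IMRN 2010, no.~22, 4301--4318.

\bibitem{BS} J. Brian\c con and J.-P. Speder, \textit{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{280} (1975), A365--A367.

\bibitem{DL} J. Denef and F. Loeser, \textit{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology \textbf{41} (2002), 1031--1040.

\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \textit{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{EIO} C. Eyral, M. Ishikawa and M. Oka, \textit{Newton weighted-L\^e-Yomdin polynomials and $\mu$-Zariski pairs of surface singularities}, arXiv:2511.06939.

\bibitem{EIOT} C. Eyral, M. Ishikawa, M. Oka and \"O. Turhan, \textit{New $\mu$-Zariski pairs of surface singularities}, arXiv:2604.03018.

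\bibitem{EO} C. Eyral and M. Oka, \textit{$\mu^*$-Zariski pairs of surface singularities}, Nagoya Math. J. \textbf{254} (2024), 488--497.

\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe\l ka, \textit{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. (2) \textbf{200} (2024), 153--299.

\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \textit{Partial resolutions and the zeta-function of a singularity}, Comment. Math. Helv. \textbf{72} (1997), 244--256.

\bibitem{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{Lau} H. B. Laufer, \textit{Weak simultaneous resolution for deformations of Gorenstein surface singularities}, in: Singularities, Part 2 (Arcata, 1981), pp.~1--29, Proc. Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., 1983.

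\bibitem{Laz} R. Lazarsfeld, \textit{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem{Lz} F. Lazzeri, \textit{A theorem on the monodromy of isolated singularities}, Ast\'erisque \textbf{7--8} (1973), 269--275.

\bibitem{Le1} L\^e D\~ung Tr\'ang, \textit{Sur un crit\`ere d'\'equisingularit\'e}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{272} (1971), A138--A140.

\bibitem{Le2} L\^e D\~ung Tr\'ang, \textit{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. \textbf{35} (1973), 403--409.

\bibitem{LR} L\^e D\~ung Tr\'ang and C. P. Ramanujam, \textit{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976), 67--78.

\bibitem{McL} M. McLean, \textit{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. \textbf{23} (2019), 957--1056.

\bibitem{Mu} M. Musta\c t\u a, \textit{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

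\bibitem{O90} M. Oka, \textit{Principal zeta-function of non-degenerate complete intersection singularity}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 11--32.

\bibitem{O92} M. Oka, \textit{Symmetric plane curves with nodes and cusps}, J. Math. Soc. Japan \textbf{44} (1992), 375--414.

\bibitem{O96} M. Oka, \textit{Two transforms of plane curves and their fundamental groups}, J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 399--443.

\bibitem{OS} M. Oka and K. Sakamoto, \textit{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan \textbf{30} (1978), 599--602.

\bibitem{OAI} OpenAI, \textit{Topological triviality of $\mu$-constant families of surface singularities}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{T} B. Teissier, \textit{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

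\bibitem{V} A. N. Varchenko, \textit{A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. 1982, no.~6, 28--31.

\bibitem{Z} O. Zariski, \textit{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
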